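\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ac}{\mathcal A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}

\title[Sharp statistics for generalised continued fractions]{Sharp statistics for finite orbits of generalised continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

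\begin{document}

\begin{abstract}
Berth\'e, Cantrell, Lee and Pollicott proved a central limit theorem, with no rate, and a large deviation upper bound for the digit counts of finite orbits of expanding Markov maps in $\R^m$. For every non-linear map of this kind we prove the central limit theorem with the optimal rate, uniformly over convex sets. We also give an asymptotic formula for the number of orbits with prescribed digit counts in the large deviation regime. Unimodular continued fraction algorithms in this class are always non-linear. For the Brun and Jacobi--Perron algorithms, in every dimension, the formula holds throughout the interior of the set of possible frequencies. Finally, we show that non-arithmeticity alone gives no rate at all.
\end{abstract}

\maketitle

\section{Introduction}

Hensley \cite{Hen} showed that the number of steps in Euclid's algorithm is asymptotically Gaussian on rationals of bounded denominator. Baladi and Vall\'ee \cite{BV} extended this to general digit costs, with the optimal rate of convergence and a local limit theorem. Their method was carried over to vector-valued and heavy-tailed costs in \cite{BD}, and to complex continued fractions in \cite{KLL}. All of these results concern conformal maps.

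Multidimensional continued fraction maps are not conformal. Mean values for Brun's algorithm were found in \cite{BLV}. The first limit laws are due to Berth\'e, Cantrell, Lee and Pollicott \cite{BCLP}, who proved a multidimensional Central Limit Theorem (CLT) without a rate, and an exponential upper bound for large deviations. We sharpen both statements, and begin with a concrete case.

Brun's algorithm takes integers $q_0>q_1>\dots>q_m\ge1$ and replaces the largest by its remainder on division by the second largest. It then sorts the entries, and repeats until only one is non-zero. Fix distinct $j_1,\dots,j_d\ge1$, and let $N\in\Z^d$ record how often each of them occurs as a quotient.

\begin{theorem}\label{thm:brun}
Let $m,d\ge1$, and consider the coprime inputs with $(m+1)\log q_0<Q$. After centring, $N/\sqrt Q$ follows a non-degenerate Gaussian law up to an error $O(Q^{-1/2})$, uniformly over convex sets.

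Let $\Omega$ be the interior of the set of all limit points of $N/Q$ as $Q\to\infty$. There are analytic functions $a>0$ and $H$ on $\Omega$ such that the number of inputs with $N=\mathbf n$ is
\[
a(\alpha)\,Q^{-d/2}e^{QH(\alpha)}\bigl(1+O(Q^{-1})\bigr),\qquad \alpha=\mathbf n/Q,
\]
uniformly for $\mathbf n\in\Z^d$ with $\alpha$ in a compact subset of $\Omega$. The same holds for the Jacobi--Perron algorithm, as specified in Section \ref{sec:mcf}.
\end{theorem}

\subsection{The setting}
Let $\{P_a\}_{a\in A}$ be finitely many disjoint, non-empty, bounded open subsets of $\R^m$, called \emph{cells}. Let $T$ be a self-map of $I=\bigcup_a\overline{P_a}$. We describe $T$ by its inverse branches, each restricted to a single cell. Thus $\Hc$ is a countable set of $C^1$ diffeomorphisms $h\colon P_a\to h(P_a)\subset P_b$ with $T\circ h=\mathrm{id}$, where $a,b$ depend on $h$. Their images are disjoint and cover $\bigcup_aP_a$ up to a null set.

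Write $\Hc^n$ for the admissible compositions of depth $n$, and $\Hc^n_a$ for those with domain $P_a$. Put $\Hc^*=\bigcup_{n\ge0}\Hc^n$ and $J_h=|\det Dh|$. A \emph{loop} is a branch of positive depth that maps its domain into itself.

\begin{assumption}[\textbf{Markov}]\label{as:markov}
For all $a,b\in A$, some branch in $\Hc^*$ maps $P_a$ into $P_b$. There are $C_0\geq 1$ and $0<\rho<1$ such that:
\begin{enumerate}
\item $|h(x)-h(y)|\le C_0\rho^n|x-y|$ for all $n$, $h\in\Hc^n_a$ and $x,y\in P_a$;
\item $|J_h(x)/J_h(y)-1|\le C_0|x-y|$ for the same $h,x,y$;
\item $\sum_{h\in\Hc}\sup J_h^{\sigma}<\infty$ for some $\sigma<1$.
\end{enumerate}
\end{assumption}

This is the Markov assumption of \cite{BCLP}, with transitivity expressed through branches and a constant allowed in (1). Condition (3) is used in \cite[Section 3]{BCLP}, and we list it explicitly. Assumption \ref{as:markov} is in force throughout. We assume neither mixing nor any regularity of $\partial P_a$.

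Branches and Jacobians extend continuously to the closed cells, and we work on the disjoint union $Y=\bigsqcup_a\overline{P_a}$. There is an invariant probability $\mu=g\,dx$ on $\bigcup_aP_a$, with $g$ positive and Lipschitz on each closed cell (Proposition \ref{prop:rpf}). Put
\[
p_h=J_h\,\frac{g\circ h}{g},\qquad\text{so that}\qquad \sum_{h\in\Hc_a^n}p_h=1 .
\]
In \cite{BCLP} the map is assumed \emph{non-arithmetic}: the values of $\log J_h$ at the fixed points of loops $h$ do not lie in a discrete subgroup of $\R$. We use the following condition in its place.

\begin{assumption}[\textbf{Non-linearity}]\label{as:nl}
For some $h\in\Hc$, the function $p_h$ is not locally constant on its cell.
\end{assumption}

We next define the finite orbits. Fix a \emph{cost} $c\colon\Hc\to\R^d$, extended additively to $\Hc^*$. Fix also a non-empty countable set $X_0\subset Y$ of \emph{terminal points}, each with a weight $w(y)\ge0$ and a cost $N(y)\in\R^d$. Let $X$ be the set of pairs $x=(h,y)$, where $y\in X_0$ and $h\in\Hc^*$ is defined at $y$. Put
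\[
w(x)=w(y)-\log J_h(y),\qquad N(x)=N(y)+c(h),\qquad X_Q=\{x\in X:w(x)<Q\}.
\]
Let $\mathbb P_Q$ be the uniform probability on $X_Q$. In \cite{BCLP} there is one terminal point, of weight and cost zero, and $N$ counts $d$ chosen digits. Allowing more terminal points will let us count rational points exactly.

Let $\Dc$ be the interior of the set of $(\sigma,t)\in(0,\infty)\times\R^d$ for which
\begin{equation}\label{eq:D}
\sum_{h\in\Hc}\sup J_h^\sigma\, e^{\ip t{c(h)}}<\infty
\quad\text{and}\quad
\sum_{y\in X_0}e^{-\sigma w(y)+\ip t{N(y)}}<\infty .
\end{equation}
We always assume $(1,0)\in\Dc$. For finite $X_0$, this holds whenever $|c(h)|\ll1+|\log\sup J_h|$.

The cost is \emph{non-degenerate} if the costs of loops span $\R^d$. This condition cannot be avoided: if $v$ is orthogonal to them, then $\ip v{c(h)}$ is bounded on $\Hc^*$. The cost is \emph{primitive} if $c$ and $N$ take values in $\Z^d$ and the costs of loops generate $\Z^d$. Digit counts for a full branch map are primitive.

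\subsection{The results}
Let $\lambda(\sigma,t)$ be the leading eigenvalue of the transfer operator
\begin{equation}\label{eq:op}
f\longmapsto\sum_{h\in\Hc}J_h^\sigma e^{\ip t{c(h)}}f\circ h .
\end{equation}
Here and below, such sums run over the branches defined at the point in question. Let $\Tc$ be the set of $t$ for which $\lambda(\sigma,t)=1$ has a solution with $(\sigma,t)\in\Dc$. This set is open, the solution $\sigma(t)$ is unique and analytic, and $\sigma(0)=1$. The mean and covariance of \cite{BCLP} are
\[
\Lambda=\nabla\sigma(0),\qquad\Sigma=\nabla^2\sigma(0).
\]
Write $\mathcal N_\Sigma$ for the centred Gaussian law with covariance $\Sigma$. Let $Z_Q$ denote either $(N-w\Lambda)/\sqrt Q$, as in \cite{BCLP}, or $(N-Q\Lambda)/\sqrt Q$.

\begin{theorem}\label{thm:clt}
Let $T$ be non-linear and the cost non-degenerate. Then $\Sigma$ is positive definite, and
\[
\sup_{U\subset\R^d\ \mathrm{convex}}\bigl|\mathbb P_Q(Z_Q\in U)-\mathcal N_\Sigma(U)\bigr|\ll Q^{-1/2}.
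\]
If $N$ takes values in $\Z^d$, then the left side is also $\gg Q^{-1/2}$ for large $Q$.
\end{theorem}

The next theorem replaces the large deviation bound of \cite{BCLP} by an asymptotic formula. Near $t=0$ it is a local limit theorem.

We call $T$ \emph{projective} if each branch has a real matrix $M_h$ of determinant $\pm1$ such that
\[
M_h(1,x)^{\mathsf T}=\ell_h(x)\,(1,h(x))^{\mathsf T},\qquad \ell_h(x)>0,
\]
on its domain. Then $\ell_h$ is affine and $J_h=\ell_h^{-m-1}$. We call $T$ \emph{unimodular} if moreover $M_h\in\mathrm{GL}_{m+1}(\Z)$.

\begin{theorem}\label{thm:local}
Let $T$ be non-linear and the cost primitive. There is an analytic function $\Ac>0$ on $\Tc$ with the following property. For every compact $K\subset\Tc$ there is $\eta>0$ such that
\[
\#\{x\in X_Q:N(x)=\mathbf n\}
=\frac{\Ac(t)\,e^{Q\sigma(t)-\ip t{\mathbf n}}}{\sqrt{(2\pi Q)^d\det\nabla^2\sigma(t)}}\bigl(1+O(Q^{-\eta})\bigr)
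\]
whenever $\mathbf n\in\Z^d$ and $\mathbf n/Q=\nabla\sigma(t)$ with $t\in K$. One can take $\eta=1$ if $K$ is a small neighbourhood of $0$. If $T$ is projective, one can take $\eta=1$ for every $K$.

If $\Tc=\R^d$, then $\nabla\sigma$ is a diffeomorphism onto the interior of the set of limit points of $N(x)/Q$, where $x\in X_Q$ and $Q\to\infty$.
\end{theorem}

With slightly more smoothness we obtain the quasi-power estimate of \cite{BV}, including its power saving.

\begin{theorem}\label{thm:power}
Let $T$ be non-linear, and suppose that each $J_h$ is $C^1$. There is $\gamma>0$ such that, uniformly for $z$ in a neighbourhood of $0$ in $\C^d$,
\[
\sum_{x\in X_Q}e^{\ip z{N(x)}}=\Ac(z)e^{Q\sigma(z)}\bigl(1+O(e^{-\gamma Q})\bigr).
\]
\end{theorem}

In \cite{BCLP}, non-arithmeticity is checked separately for each algorithm. For unimodular algorithms there is nothing to check.

\begin{theorem}\label{thm:uni}
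Every unimodular map satisfying Assumption \ref{as:markov} is non-linear.
\end{theorem}

One might hope for the optimal rate under the hypotheses of \cite{BCLP} alone. This is false, even for a single digit count.

\begin{theorem}\label{thm:slow}
Let $\epsilon(Q)>0$ tend to $0$ as $Q\to\infty$. There is a non-arithmetic map of $[0,1]$ with two full affine branches such that, when $N$ counts the first digit, $\Sigma>0$ and
\[
\limsup_{Q\to\infty}\ \frac1{\epsilon(Q)}\sup_{u\in\R}\bigl|\mathbb P_Q(Z_Q\le u)-\mathcal N_\Sigma((-\infty,u])\bigr|=\infty .
\]
\end{theorem}

\subsection{An overview of the proofs}
Following \cite{BV}, we express a Dirichlet series through the resolvent of a transfer operator and move a contour. This requires bounds on the resolvent at large imaginary part, of the kind introduced by Dolgopyat \cite{Dol1,Dol2}. The method of moments used in \cite{BCLP} avoids such bounds, and so gives no rate.

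Avila, Gou\"ezel and Yoccoz \cite{AGY} proved a Dolgopyat estimate in any dimension, for full branch maps of John domains with $C^1$ roof functions. Assumption \ref{as:nl} is a form of their cohomological condition. Here the Jacobians are only Lipschitz, the cells are arbitrary, and Theorem \ref{thm:local} involves singular Gibbs measures. We therefore prove the bounds directly.

The main tool is one integration by parts (Lemma \ref{lem:key}), in which the derivative of $p_h$ appears explicitly. We apply it to approximate eigenfunctions, in the spirit of \cite{Dol2}, and pass to other Gibbs measures by a change of measure. For projective maps, a stopping time argument removes the loss in that step. The form of Theorem \ref{thm:local} goes back to work on periodic orbits of hyperbolic flows \cite{Lal,BL}.

Section \ref{sec:examples} treats the examples and proves Theorems \ref{thm:uni} and \ref{thm:slow}. Section \ref{sec:spectral} contains the operator estimates. Theorems \ref{thm:clt}--\ref{thm:power} are proved in Section \ref{sec:proofs}.

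\section{Application: Examples}\label{sec:examples}

We will use the following consequence of Assumption \ref{as:markov}. For every $a$, every ball inside a cell contains $h(\overline{P_a})$ for some branch $h$. Indeed, the images of depth $n$ cover almost everything and have diameter $O(\rho^n)$, and $P_a$ can be mapped into any cell.

\subsection{Unimodular algorithms}
The reduction to a common eigenvector below is modelled on the treatment of Rauzy--Veech induction in \cite{AGY}.

\begin{proof}[Proof of Theorem \ref{thm:uni}]
Suppose that all $p_h$ are locally constant. Fix a closed ball $U\subset P_a$, and consider the loops $h$ that map $P_a$ into $U$. Their fixed points $x_h$ are dense in $U$. Each such $p_h$ is constant on $U$, so $G=g^{-1/(m+1)}$ satisfies
\[
\ell_h\cdot G\circ h=\lambda_hG\quad\text{on }U,\qquad \lambda_h=\ell_h(x_h).
\]
Iteration gives $G=G(x_h)\lim_n\lambda_h^{-n}\ell_{h^n}$ on $U$. Hence $G$ is affine there, say $G(x)=v\,(1,x)^{\mathsf T}$ with $v\neq0$. The displayed identity becomes $vM_h=\lambda_hv$, and $v$ does not depend on $h$.

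The other eigenvalues of $M_h$ are $\lambda_h$ times those of $Dh(x_h)$, so they have smaller modulus. Thus $\lambda_h$ is simple, and $\lambda_h>1$ because $|\det M_h|=1$. By simplicity we may rescale $v$ to have algebraic entries.

As an algebraic unit larger than $1$, the number $\lambda_h$ is irrational. So some Galois conjugate $v'$ of $v$ is a left eigenvector of $M_h$ for a different eigenvalue. It annihilates the right eigenvector $(1,x_h)^{\mathsf T}$. Since $v$ has finitely many conjugates, the points $x_h$ lie in finitely many proper affine subspaces. This contradicts their density.
\end{proof}

\subsection{Multidimensional continued fractions}\label{sec:mcf}
Brun's algorithm has the single cell $P=\{1>x_1>\dots>x_m>0\}$, and the branches
\[
h_{j,k}(y)=\frac{(1,y_1,\dots,y_{k-1},y_{k+1},\dots,y_m)}{j+y_k},\qquad j\ge1,\quad 1\le k\le m .
\]
The digit is $j$. The algorithm stops at $0$.

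The Jacobi--Perron map is $T(x)=(\{x_2/x_1\},\dots,\{x_m/x_1\},\{1/x_1\})$, and the algorithm stops when $x_1=0$. Its cells are the $m!$ open simplices in $(0,1)^m$ given by the orderings of the coordinates. Its digits are the integer vectors $\mathbf a$ with $0\le a_i\le a_m$ and $a_m\ge1$. Put
\[
h_{\mathbf a}(y)=\frac{(1,a_1+y_1,\dots,a_{m-1}+y_{m-1})}{a_m+y_m}.
\]
On a cell, the numbers $1,a_1+y_1,\dots,a_m+y_m$ are distinct and keep a fixed order. So $h_{\mathbf a}$ maps each cell either into a cell or outside the cube. The restrictions of the first kind form $\Hc$.

Both maps are unimodular. Transitivity and conditions (1) and (2) of Assumption \ref{as:markov} are known for them; see \cite{Bro}, \cite[Annexe]{BG} and \cite[Section 2.2]{BCLP}. Up to permuting coordinates, our Brun branches are restrictions of those of the unsorted map used in \cite{BCLP}.

We have $J_h\asymp j^{-m-1}$ for Brun and $J_h\asymp a_m^{-m-1}$ for Jacobi--Perron. So the series in (3) converges exactly for $\sigma>\sigma_0$, where $\sigma_0=1/(m+1)$ and $\sigma_0=m/(m+1)$ respectively.

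Let $X$ be the set of rational points of $\bigcup_aP_a$. Put $w(x)=(m+1)\log q(x)$, where $q(x)$ is the least common denominator. Let $N(x)$ count $d$ distinct digits in the complete run from $x$.

\begin{proposition}\label{prop:ex}
For both algorithms, $(X,w,N)$ has the form described in the introduction, with each rational point counted once. The cost is primitive and $\Tc=\R^d$.
\end{proposition}

\begin{proof}
Let $X_0=\{y\in X:Ty\notin\bigcup_aP_a\}$. Each $x\in X$ is uniquely $h(y)$ with $y\in X_0$ and $h\in\Hc^*$. Unimodularity gives $q(hy)=\ell_h(y)q(y)$, so the two definitions of $w$ agree.

For Brun, the loops $h_{j_i,1}$ have the standard basis vectors as their costs. For Jacobi--Perron, every digit is allowed on the cell $\{x_1<\dots<x_m\}$. An uncounted digit $\mathbf b$ with $1\le b_1<\dots<b_m$ maps every cell back into that one. So again each basis vector is the cost of a loop.

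Fix $t$. As $\sigma\to\infty$ we have $\lambda(\sigma,t)\to0$. For some $a,b$, the first series in \eqref{eq:D}, restricted to the branches from $P_a$ to $P_b$, diverges at $\sigma_0$. Composing these branches with a fixed branch from $P_b$ to $P_a$ shows that $\lambda(\sigma,t)\to\infty$ as $\sigma\downarrow\sigma_0$. So $\lambda(\sigma,t)=1$ has a root $\sigma(t)>\sigma_0$. It remains to show that the second series in \eqref{eq:D} converges near $(\sigma(t),t)$.

\emph{Jacobi--Perron.} If $y\in X_0$, then $Ty$ has a zero coordinate or two equal coordinates. Each further step lowers the indices involved by one, and an equality $x_1=x_k$ produces a zero in position $k-1$. So the run from $y$ has at most $m$ steps. A step with digit $\mathbf a$ divides the denominator by at least $a_m$. There are at most $q^{m-1}$ final points of denominator $q$. Hence the series converges for all $\sigma>m/(m+1)$ and all $t$.

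\emph{Brun.} A step turns a tuple with a tie or a zero into another such tuple, so an orbit that reaches $\partial P$ stays there. Choose $h_*\in\Hc^l$ with $h_*(\overline P)\subset P$. The run from $y\in X_0$ expresses $y$ as $k(h(0))$, where $k\in\Hc$ and the word $h$ does not contain the block $h_*$. Moreover $w(y)=-\log J_{k\circ h}(0)$ and $N(y)=c(k\circ h)$.

Delete the term $h_*$ from the $l$th power of \eqref{eq:op}. At $(\sigma(t),t)$, the resulting operator multiplies the positive eigenfunction by at most some constant less than $1$. By continuity this persists for nearby parameters. So the series is dominated by a convergent geometric series.
\end{proof}

Theorem \ref{thm:brun} follows from Proposition \ref{prop:ex} and Theorems \ref{thm:clt}, \ref{thm:local} and \ref{thm:uni}. Here $H(\alpha)=\sigma(t)-\ip t\alpha$, where $\alpha=\nabla\sigma(t)$.

\subsection{Affine maps}
Error terms for maps with constant slopes are known to depend on Diophantine properties of the slopes; see \cite{FRV}. We show that this dependence survives in the normalised law of $Z_Q$.

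\begin{proof}[Proof of Theorem \ref{thm:slow}]
For $0<p<1$, take the branches $x\mapsto px$ and $x\mapsto p+(1-p)x$, and one terminal point of weight and cost zero. Put $a=-\log p$, $b=-\log(1-p)$ and $\chi=pa+(1-p)b$. A word with $n$ ones and $k$ twos has weight $an+bk$. The map is non-arithmetic exactly when $a/b$ is irrational. From $e^{t-a\sigma(t)}+e^{-b\sigma(t)}=1$ we get $\Lambda=p/\chi$ and $\Sigma=p(1-p)b^2/\chi^3$. Let $\Delta(p,Q)$ be the supremum in the theorem.

Fix $p_0$ for which $a/b$ is a reduced fraction $r/s$. For large $Q$, define $p=p(Q)$ by
\[
a/b=r/s+Q^{-1/2}.
\]
Then $p\to p_0$. Let $n=\Lambda Q+u\sqrt Q$ be an integer, with $u$ bounded. Write $(Q-an)/b=k+\vartheta_n$, where $k\in\Z$ and $0<\vartheta_n\le1$. Then $n-p(n+k)=\chi u\sqrt Q/b+O(1)$. By the de Moivre--Laplace theorem,
\[
\#\{x\in X_Q:N(x)=n\}=\frac{n+k+1}{n+1}\binom{n+k}{n}
=(\kappa+o(1))\,\frac{e^Q}{\sqrt Q}\,e^{-u^2/2\Sigma}\,e^{-b\vartheta_n},
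\]
where $\kappa>0$ depends only on $p_0$.

Modulo $1$ we have $\vartheta_n\equiv Q/b-\Lambda\sqrt Q-nr/s-u$. Take a sequence $Q\to\infty$ along which $Q/b-\Lambda\sqrt Q$ converges modulo $1$, say to $\vartheta$. Sum over $n$ in each residue class modulo $s$. For a bounded interval $U$, the number of words with $(N-\Lambda Q)/\sqrt Q\in U$ is
\[
(\kappa+o(1))\,e^Q\int_Ue^{-u^2/2\Sigma}\ \frac1s\sum_{j=0}^{s-1}e^{-b\{\vartheta-u+j/s\}}\,du ,
\]
with $b$ and $\Sigma$ now evaluated at $p_0$. The integrand has jump discontinuities. So along this sequence the law of $(N-\Lambda Q)/\sqrt Q$ does not converge to a Gaussian law.

The same holds for the other centring, because $Q-w$ is tight. To see this, note that among words whose weights lie in an interval shorter than $\min(a,b)$, none is a prefix of another. Such words therefore satisfy $\sum e^{-w}\le1$. Hence $\#X_{Q-R}\ll e^{Q-R}$, uniformly for $p$ near $p_0$, while $\#X_Q\gg e^Q$ by the last display.

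Thus $\Delta(p(Q),Q)$ is bounded below along a sequence $Q\to\infty$. Keeping $p(Q)$ fixed, decrease $Q$ slightly so that it is not a weight and $X_Q$ is unchanged. Then $\Delta(\cdot,Q)$ is continuous near $p(Q)$. The points $p_0$ are dense, so for each $j\ge1$ the set
\[
\{p:\Delta(p,Q)>j\,\epsilon(Q)\text{ for some }Q>j\}
\]
has dense interior. By Baire's theorem, the intersection of these sets contains a $p$ for which $a/b$ is irrational.
\end{proof}

\subsection{Remarks}
If the cells are connected, Assumption \ref{as:nl} is necessary for Theorem \ref{thm:clt} to hold for all costs. Indeed, if it fails, then $c(h)=-\log p_h$ is a non-degenerate cost. With one terminal point, $N-w$ is then bounded, so the limit law is a point mass.

Two questions are left open. We do not determine which linear maps have the optimal rate for digit counts. For non-projective maps, we do not obtain $\eta=1$ in Theorem \ref{thm:local} away from $t=0$.

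\section{Spectral properties of transfer operators}\label{sec:spectral}

Let $B$ be the Banach space of functions on $Y$ that are Lipschitz on each closed cell, and let $\Lip(f)$ be the largest of these Lipschitz constants. We write $s=\sigma+i\xi$ and $z=t+i\tau$, and extend $\ip\cdot\cdot$ bilinearly. For $(\sigma,t)\in\Dc$ define
\[
\Lc_{s,z}f=\sum_{h\in\Hc}p_h^s\,e^{\ip z{c(h)}}f\circ h .
\]
This is a holomorphic family of operators on $B$. For real parameters it is conjugate to \eqref{eq:op}.

\subsection{The leading eigenvalue}
The following form of the Ruelle--Perron--Frobenius theorem is standard; compare \cite[Section 3]{BCLP}.

\begin{proposition}\label{prop:rpf}
Suppose that the first series in \eqref{eq:D} converges near $(\sigma,t)$. Then the spectral radius $\lambda(\sigma,t)$ of \eqref{eq:op} is an isolated, algebraically simple eigenvalue. It has a positive eigenfunction and an eigenmeasure of full support. The eigenvalue and its projection are analytic in the parameters, $\partial_\sigma\lambda<0$, and $\lambda(1,0)=1$.
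\end{proposition}

\begin{proof}
The Schauder--Tychonoff theorem gives an eigenmeasure, with eigenvalue $\lambda>0$. By transitivity it charges every closed cell, hence every $h(\overline{P_a})$, hence every ball. By bounded distortion, the iterates of $1$ divided by $\lambda^n$ are uniformly bounded and have uniformly Lipschitz logarithms. A limit point of their Ces\`aro means is an eigenfunction. It is positive on one closed cell, and so on all.

Conjugating by this eigenfunction and dividing by $\lambda$ gives a Markov operator, which satisfies \eqref{eq:LY} below with $\xi=0$. By Hennion's theorem \cite[Theorem XIV.3]{HH}, that inequality bounds the essential spectral radius by $\rho$. Fixed functions are constant, by the maximum principle and the density of backward orbits. There is no Jordan block, because the powers are bounded.

Analyticity follows from perturbation theory \cite{Kato}. Since $J_h\ll\rho^{mn}$ on $\Hc^n$, we have $\lambda(\sigma+\delta,t)\le\rho^{m\delta}\lambda(\sigma,t)$ for $\delta>0$. Finally, at $(1,0)$ the operator preserves the Lebesgue integral.
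\end{proof}

From now on $T$ is non-linear. Constants are uniform for $\tau\in\R^d$ and for $t$ in a compact set $K\subset\Tc$.

Let $g_t$ be a positive fixed function of $\Lc_{\sigma(t),t}$, depending analytically on $t$, with $g_0=1$. For $h\in\Hc^*$ and $f\in B$ put
\[
p_h^t=p_h^{\sigma(t)}e^{\ip t{c(h)}}\frac{g_t\circ h}{g_t},\qquad
f_h=p_h^{i\xi}e^{i\ip\tau{c(h)}}f\circ h .
\]
Define operators $\Pc_t$ and $\Mc$, whose powers are
\[
\Pc_t^nf=\sum_{h\in\Hc^n}p^t_h\,f\circ h,\qquad \Mc^nf=\sum_{h\in\Hc^n}p_h^t\,f_h .
\]
Then $\Pc_t1=1$, and $\Mc$ is conjugate to $\Lc_{\sigma(t)+i\xi,\,t+i\tau}$ by $g_t$. The functions $\log p_h$ and $\log p_h^t$ are uniformly Lipschitz over $\Hc^*$. Hence
\begin{equation}\label{eq:LY}
\|\Mc^nf\|_\infty\le\|f\|_\infty,\qquad
\Lip(\Mc^nf)\ll(1+|\xi|)\|f\|_\infty+\rho^n\Lip(f).
\end{equation}
By Hennion's theorem, $1-\Mc$ is invertible as soon as it is injective.

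Let $\mu_t$ be the $\Pc_t$-invariant probability on $Y$, so that $\mu_0=\mu$. For $h\in\Hc_a^n$ write $\mu_t[h]=\int_{\overline{P_a}}p_h^t\,d\mu_t$. Each fixed ball in a cell has $\mu_t$-measure bounded below for $t\in K$, and $p_h^t\asymp\mu_t[h]$.

\begin{lemma}\label{lem:rigid}
If $\xi\ne0$, there is no $f\in B$ with $|f|=1$ such that $p_h^{i\xi}(f\circ h)/f$ is locally constant for all $h\in\Hc$.
\end{lemma}

\begin{proof}
The same property would hold for all $h\in\Hc^n$. Differentiating gives $i\xi\nabla p_h=p_h\nabla f/f+O(\rho^np_h)$ almost everywhere. Summing over $\Hc^n$ gives $\nabla f=O(\rho^n)$ for every $n$. So $f$ is locally constant, and hence so is every $p_h$.
\end{proof}

\begin{lemma}\label{lem:spec}
Let $t\in\Tc$.
\begin{enumerate}
\item The operator $1-\Lc_{\sigma(t)+i\xi,\,t+i\tau}$ is invertible if $\xi\ne0$. For a primitive cost, it is also invertible if $\tau\notin2\pi\Z^d$.
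\item For a non-degenerate cost, $\nabla^2\sigma(t)$ is positive definite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $\Mc f=f$ and $\|f\|_\infty=1$. Since $|f|\le\Pc_t|f|$, the maximum principle gives $|f|=1$. Equality in the triangle inequality then gives $f_h=f$ for all $h$. By Lemma \ref{lem:rigid}, $\xi=0$. Evaluating at the fixed point of a loop $h$ gives $\ip\tau{c(h)}\in2\pi\Z$.

(2) Let dots denote derivatives in $t$ along a direction $v$. With $u=\dot g_t/g_t$, the derivative of $\log p_h^t$ is
\[
\varphi_h=\dot\sigma\log p_h+\ip v{c(h)}+u\circ h-u .
\]
Differentiate $\sum_{h\in\Hc}p_h^t=1$ twice and integrate against $\mu_t$. The coboundary in $\dot\varphi_h$ integrates to zero, which leaves
\[
\ddot\sigma\int\sum_{h\in\Hc}p_h^t\,|\log p_h|\,d\mu_t=\int\sum_{h\in\Hc}p_h^t\,\varphi_h^2\,d\mu_t .
\]
So $\ddot\sigma>0$ unless every $\varphi_h$ vanishes identically. In that case Lemma \ref{lem:rigid}, applied to $e^{iu}$, gives $\dot\sigma=0$. Then $\ip v{c(h)}=0$ for every loop $h$, so $v=0$.
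\end{proof}

\begin{lemma}\label{lem:harnack}
Let $0\le u\in B$, $x\in Y$ and $n\ge1$. For some $n'\in[n,n+|A|]$,
\[
\int u\,d\mu_t\ll\Pc_t^{n'}u(x)+\rho^n\Lip(u).
\]
\end{lemma}

\begin{proof}
By invariance, $\Pc_t^nu\ge\int u\,d\mu_t$ at some point of some $\overline{P_b}$. By distortion and contraction, $\int u\,d\mu_t\ll\Pc_t^nu+\rho^n\Lip(u)$ on all of $\overline{P_b}$. Now use a fixed branch of depth at most $|A|$ from the cell of $x$ into $P_b$.
\end{proof}

\subsection{Two cancellation estimates}
Let $\|\cdot\|_2$ be the norm of $L^2(\mu)$. The operator $\Pc_0$ has norm $1$ on this space.

\begin{lemma}\label{lem:key}
Fix $h_0\in\Hc^1_a$, a function $\chi\in C^1_c(P_a)$ and a partial derivative $\partial$. Let $|\xi|\ge1$, $n\ge1$ and $f\in B$, and put $F=\Lc_{1+i\xi,\,i\tau}^nf$. Then
\[
\Bigl|\int\chi\,\partial p_{h_0}\,|F|^2\,dx\Bigr|
\ll\|f\|_2\Bigl(\bigl(\|f\|_2^2-\|F\|_2^2\bigr)^{1/2}+\frac{\|f\|_2+\rho^n\|\nabla f\|_2}{|\xi|}\Bigr),
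\]
with a constant independent of $\xi$, $\tau$, $n$ and $f$.
\end{lemma}

\begin{proof}
Let $\mathcal E\subset\Hc_a^n$ consist of the branches of the form $k\circ h_0$. Then $\sum_{h\in\mathcal E}p_h=p_{h_0}$. The functions $\gamma_h=\partial\log p_h$ exist almost everywhere and are uniformly bounded. On $P_a$ we have $F=\sum_{h\in\Hc_a^n}p_hf_h$. Put
\[
G=\sum_{h\in\mathcal E}p_hf_h,\qquad
W=\sum_{h\in\mathcal E}\ \sum_{k\in\Hc_a^n}p_hp_k(\gamma_h-\gamma_k)f_h\overline{f_k}.
\]
We estimate $\int\chi W\,dx$ in two ways.

First, $\partial(p_hf_h)=(1+i\xi)\gamma_hp_hf_h+O(\rho^np_h|\nabla f|\circ h)$. The series for $F$ and $G$ converge in the Lipschitz norm, so they can be differentiated term by term. This gives
\[
\partial(G\overline F)=i\xi W+O\bigl(\Pc_0^n|f|\cdot(\Pc_0^n|f|+\rho^n\Pc_0^n|\nabla f|)\bigr).
\]
Integrating by parts against $\chi$, we obtain
\[
\Bigl|\int\chi W\,dx\Bigr|\ll|\xi|^{-1}\|f\|_2\bigl(\|f\|_2+\rho^n\|\nabla f\|_2\bigr).
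\]

Second, consider the variance
\begin{equation}\label{eq:var}
V=\sum_{h\in\Hc^n}p_h|f_h-F|^2=\Pc_0^n|f|^2-|F|^2,\qquad \int V\,d\mu=\|f\|_2^2-\|F\|_2^2 .
\end{equation}
By Cauchy--Schwarz, replacing each $f_h\overline{f_k}$ by $|F|^2$ changes $W$ by $O((V\,\Pc_0^n|f|^2)^{1/2})$. Also $\sum_kp_k\gamma_k=\partial1=0$, so
\[
\sum_{h\in\mathcal E}\sum_{k\in\Hc_a^n}p_hp_k(\gamma_h-\gamma_k)=\partial p_{h_0}.
\]
Hence $\int\chi W\,dx$ differs from $\int\chi\,\partial p_{h_0}|F|^2dx$ by $O(\|f\|_2(\int V\,d\mu)^{1/2})$. The lemma follows.
\end{proof}

For projective maps there is also cancellation with respect to every $\mu_t$. Write $L=\log|\xi|$, and let $\osc\psi=\sup\psi-\inf\psi$.

\begin{lemma}\label{lem:proj}
Let $T$ be projective and $\kappa>0$. There is $C$ such that the following holds for all large $|\xi|$. If $h,h'\in\Hc^*$ have domain $P_a$ and $\psi=\log(J_h/J_{h'})$ satisfies $\osc\psi\ge\kappa$, then
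\[
\int_{\overline{P_a}}|e^{i\xi\psi}-\omega|^2\,d\mu_t\ge L^{-C}\qquad\text{for all }\omega\in\C,\ t\in K .
\]
\end{lemma}

\begin{proof}
Let $\Psi$ be the family of all functions $\log(J_h/J_{h'})$, with no condition on the oscillation. It is stable under composition with branches. We have $\ell_h(y)/\ell_h(x)=1+\ip{\nabla\log\ell_h(x)}{y-x}$, and this ratio is bounded above and below. Therefore
\[
|\psi(y)-\psi(x)|\asymp|\ip{\nabla\psi(x)}{y-x}|\qquad(\psi\in\Psi).
\]
In particular $|\nabla\psi(x)|\asymp\osc\psi$ at every point $x$ of the domain. For $k\in\Hc$, the least singular value of $Dk$ is $\gg\sup J_k$. Also $\mu_t$ charges $m+1$ small balls in general position in each cell. These two facts give, for $\psi\in\Psi$,
\begin{equation}\label{eq:osc}
\osc(\psi\circ k)\gg\sup J_k\cdot\osc\psi,\qquad
\iint|\psi(x)-\psi(y)|^2\,d\mu_t\,d\mu_t\gg(\osc\psi)^2 .
\end{equation}

Now let $\psi$ be as in the statement. Let $\mathcal S$ be the set of branches $k=k_1\circ\dots\circ k_r$ into $P_a$, with $k_i\in\Hc$, for which $r$ is the first index such that $\osc(\psi\circ k_1\circ\dots\circ k_r)\le1/|\xi|$. Then $1\le r\ll L$. Repeated use of the invariance of $\mu_t$ gives, for continuous $U$,
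\begin{equation}\label{eq:stop}
\int_{\overline{P_a}}U\,d\mu_t=\sum_{k\in\mathcal S}\int p_k^t\;U\circ k\,d\mu_t .
\end{equation}

Choose $\gamma>0$ with $(\sigma(t)-\gamma,t)\in\Dc$ for all $t\in K$. The branches $k'\in\Hc$ with $\sup J_{k'}<L^{-2/\gamma}$ have total mass $\sum\mu_t[k']\ll L^{-2}$. For fixed $r$ and $k_r$, the masses $\mu_t[k]$ sum to at most $\mu_t[k_r]$. So the $k\in\mathcal S$ with $\sup J_{k_r}<L^{-2/\gamma}$ have total mass $O(1/L)$.

The remaining $k\in\mathcal S$ have total mass $\gg1$. By \eqref{eq:osc} they satisfy $L^{-2/\gamma}\ll|\xi|\osc(\psi\circ k)\le1$. For each of them, \eqref{eq:osc} also gives
\[
\int|e^{i\xi\psi\circ k}-\omega|^2d\mu_t\gg\iint|e^{i\xi\psi(kx)}-e^{i\xi\psi(ky)}|^2\,d\mu_t\,d\mu_t\gg L^{-4/\gamma}.
\]
Now apply \eqref{eq:stop} to $U=|e^{i\xi\psi}-\omega|^2$.
\end{proof}

\subsection{Bounds at large frequency}
Put $\|f\|_\xi=\|f\|_\infty+|\xi|^{-1}\Lip(f)$.

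\begin{proposition}\label{prop:res}
For every compact $K\subset\Tc$ there are $\beta,\xi_0>0$ such that
\[
\bigl\|(1-\Lc_{\sigma(t)+i\xi,\,t+i\tau})^{-1}\bigr\|_\xi\ll|\xi|^\beta
\qquad(t\in K,\ \tau\in\R^d,\ |\xi|\ge\xi_0).
\]
Any prescribed $\beta>0$ is allowed if $K$ is a small enough neighbourhood of $0$. If $T$ is projective, any $\beta>0$ is allowed for every $K$.
\end{proposition}

\begin{proof}
Let $\|f\|_\infty=1$ and $\delta=\|f-\Mc f\|_\xi$. Write $f=\Mc^nf+\sum_{j<n}\Mc^j(f-\Mc f)$, and use \eqref{eq:LY} with a fixed large $n$. This gives $\|f\|_\xi\ll1+\delta$. It is therefore enough to show that $\delta\ge|\xi|^{-\beta}$ for large $|\xi|$. Suppose that $\delta<|\xi|^{-\beta}$.

Put $u=1-|f|$, and choose $x_*$ with $u(x_*)=0$. We have $\Lip(u)\le\Lip(f)\ll|\xi|$ and $\|f-\Mc^nf\|_\infty\le n\delta$. Hence, for all $n$,
\begin{equation}\label{eq:approx}
\Pc_t^nu(x_*)\le n\delta,\qquad
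\sum_{h\in\Hc^n}p_h^t|f_h-f|^2\le2u+2n\delta .
\end{equation}
The second bound follows by expanding the square.

\emph{Step 1: $\int u\,d\mu\gg1$ once $|\xi|$ is large and $\delta$ is small.} By non-linearity, we can choose $h_0$, $\partial$ and $\chi$ with $\int\chi\,\partial p_{h_0}\,dx=1$. Suppose that $|\xi|\to\infty$, $\delta\to0$ and $\int u\,d\mu\to0$ along some sequence of $(t,\xi,\tau,f)$.

For each fixed $h$, the weights $p_h^t$ are bounded below. So \eqref{eq:approx} gives $f_h-f\to0$ in $L^2(\mu)$ on the domain of $h$. Fix $n$, and put $F=\sum_{h\in\Hc^n}p_hf_h$. By dominated convergence $\|F-f\|_2\to0$, and so $|F|\to1$ in $L^2(\mu)$. In the limit, Lemma \ref{lem:key} gives $1\ll\rho^n$. This is false for large $n$.

\emph{Step 2: change of measure.} By Step 1 and Lemma \ref{lem:harnack} for $\Pc_0$, there are $c_1>0$ and $n\ll L$ with $\Pc_0^nu(x_*)\ge c_1$. Since $(1,0)\in\Dc$, the definition of $p_h^t$ gives
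\[
\sum_{h\in\Hc}p_h\,|\log(p_h/p_h^t)|\le C|t|\qquad(t\in K).
\]
The same sum over $\Hc^n$ is then at most $Cn|t|$. By Markov's inequality, the branches with $\log(p_h/p_h^t)(x_*)>2Cn|t|/c_1$ have total weight $\sum p_h(x_*)\le c_1/2$. As $u\le1$, discarding them leaves
\[
n\delta\ge\Pc_t^nu(x_*)\ge\tfrac12c_1e^{-2Cn|t|/c_1}.
\]
Thus $\delta\gg|\xi|^{-C'|t|}/L$, where $C'$ does not increase when $K$ shrinks. This is a contradiction if $\beta>C'\max_K|t|$, and the first two assertions follow.

\emph{Step 3: projective maps.} We may assume $\beta\le1$. Take $n\asymp L$ with $\rho^n\le\xi^{-2}$. Lemma \ref{lem:harnack} and \eqref{eq:approx} give
\begin{equation}\label{eq:small}
\int u\,d\mu_t+\sum_{h\in\Hc^n}\mu_t[h]\int|f_h-f|^2\,d\mu_t\ll L|\xi|^{-\beta},
\end{equation}
where the last integral is over the closed domain of $h$.

Choose $h_0\in\Hc_a^1$ and $x,y\in P_a$ with $p_{h_0}(x)>p_{h_0}(y)$. Write $r_h=\log(p_h(x)/p_h(y))$. For any $l\geq1$, the function $p_{h_0}$ is a sum of some of the $p_k$ with $k\in\Hc_a^l$, and $1$ is the sum of all of them. So there are $k,k'\in\Hc_a^l$ with $r_k\ge r_{h_0}>0\ge r_{k'}$.

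Extending $k$ or $k'$ by composition on the left changes $r$ by $O(\rho^l)$. Fix $l$ so large that all extensions $h,h'\in\Hc_a^n$ of $k,k'$ satisfy $r_h-r_{h'}\ge r_{h_0}/2$. Since $g\circ h$ and $g\circ h'$ are constant up to $O(\rho^n)$, the function $\psi=\log(J_h/J_{h'})$ has $\osc\psi\ge r_{h_0}/4$.

The extensions of $k$ have total mass $\mu_t[k]\gg1$, and likewise for $k'$. By \eqref{eq:small}, we can choose $h,h'$ among them with
\[
\int_{\overline{P_a}}|f_h\overline{f_{h'}}-1|^2\,d\mu_t\ll L|\xi|^{-\beta}.
\]
The functions $f\circ h$ and $(g\circ h)^{i\xi}$ are constant up to $O(1/|\xi|)$, and the same holds for $h'$. Hence $f_h\overline{f_{h'}}=\overline\omega e^{i\xi\psi}+O(1/|\xi|)$ for a constant $\omega$. Since $|\overline\omega e^{i\xi\psi}-1|=|e^{i\xi\psi}-\omega|$, this contradicts Lemma \ref{lem:proj}.
\end{proof}

\begin{proposition}\label{prop:strip}
Suppose that each $J_h$ is $C^1$. There are $\delta,\xi_0>0$ such that
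\[
\sum_{n\ge0}\|\Lc_{s,z}^n(g^{-s})\|_\infty\ll|\xi|\qquad(|\sigma-1|\le\delta,\ |t|\le\delta,\ |\xi|\ge\xi_0),
\]
and the series converges locally uniformly.
\end{proposition}

\begin{proof}
Almost everywhere, $\nabla g=\sum_{h\in\Hc^n}(g\circ h)\nabla J_h+O(\rho^n)$, and the sum is continuous. So $g$ and all $p_h$ are $C^1$. We can therefore choose $h_0$, $\partial$, $\chi$ and a ball $U$ with $\chi\,\partial p_{h_0}\ge\mathbf 1_U$. For each $b$, fix $k_b\in\Hc_b^{l_b}$ with image in $U$.

Write $\Lc=\Lc_{1+i\xi,\,i\tau}$, and put
\[
E_n=\|\Lc^nf\|_2^2,\qquad D_n=\xi^{-2}\|\nabla\Lc^nf\|_2^2 .
\]
The sequence $E_n$ is non-increasing. Let $n>\max_bl_b$. Apply \eqref{eq:var} with depth $l_b$ to $\Lc^{n-l_b}f$, and keep only the term $k_b$. This gives
\[
\int_{P_b}|\Lc^nf|^2\,d\mu\ll\int_U|\Lc^{n-l_b}f|^2\,d\mu+E_0-E_n .
\]
Summing over $b$ and using Lemma \ref{lem:key}, we get
\[
E_n\le C\sqrt{E_0(E_0-E_n)}+C(|\xi|^{-1}+\rho^n)(E_0+D_0).
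\]
The first term is at most $\frac12E_0+\frac12C^2(E_0-E_n)$. So there is $\theta_0<1$, independent of $n$, with
\[
E_n\le\theta_0E_0+C(|\xi|^{-1}+\rho^n)(E_0+D_0).
\]
Differentiating $\Lc^nf$ also gives $D_n\le C'E_0+C'\rho^{2n}D_0$. Choose $\kappa>0$ with $\theta_0+C'\kappa<1$, and then fix $n$ and $\xi_0$ large. For $|\xi|\ge\xi_0$, the operator $\Lc^n$ is then a uniform strict contraction for the norm
\[
\|f\|_*^2=\|f\|_2^2+\kappa\xi^{-2}\|\nabla f\|_2^2 .
\]

We now perturb. Let $\Theta$ be the supremum of $\sum_{h\in\Hc}p_h^{2\sigma-1}e^{2\ip t{c(h)}}$ over $Y$ and over $|\sigma-1|,|t|\le\delta$. Then $\Theta\to1$ as $\delta\to0$. By Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
(\Lc_{\sigma,t}^j|f|)^2\le\Theta^j\,\Pc_0^j|f|^2 .
\end{equation}
Apply this to $f$ and to $|\nabla f|$. It shows that $\|\Lc_{s,z}\|_*$ is uniformly bounded within a fixed distance of $(1+i\xi,i\tau)$. By Cauchy's estimate, the contraction persists within a smaller fixed distance. So $\|\Lc_{s,z}^j\|_*\ll\theta^j$, with one $\theta<1$ valid for all small $\delta$.

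Finally, distortion and contraction give $\Pc_0^j|v|^2\ll\|v\|_2^2+\rho^{2j}\Lip(v)^2$ at every point. Take $v=\Lc_{s,z}^{j'}(g^{-s})$ with $j'\in\{j,j+1\}$. Then $\|v\|_2\ll\theta^j$ and $\Lip(v)\ll|\xi|\Theta^{j/2}$. By \eqref{eq:CS},
\[
\|\Lc_{s,z}^{j+j'}(g^{-s})\|_\infty\ll|\xi|\,\Theta^j(\theta^j+\rho^j).
\]
This is summable when $\delta$ is small.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Smoothed sums}
For $t\in\Tc$ and $\Re s>\sigma(t)$, define
\[
\zeta(s,z)=\sum_{x\in X}e^{-sw(x)+\ip z{N(x)}}
=\sum_{y\in X_0}e^{-sw(y)+\ip z{N(y)}}\,g(y)^s\,\bigl[(1-\Lc_{s,z})^{-1}g^{-s}\bigr](y).
\]
The last expression continues $\zeta$ holomorphically wherever $(\Re s,t)\in\Dc$ and the inverse exists. By Proposition \ref{prop:rpf} and the implicit function theorem, $\sigma$ extends holomorphically to a neighbourhood of $\Tc$. Near $(\sigma(t),t)$ we have
\[
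\zeta(s,z)=\frac{\sigma(z)\Ac(z)}{s-\sigma(z)}+\text{a holomorphic function}.
\]
This defines $\Ac$. It is holomorphic, and $\Ac(t)>0$ because the eigenfunction and the eigenmeasure are positive.

Choose smooth probability densities $\phi_-$ supported in $[0,1]$ and $\phi_+$ supported in $[-1,0]$. Their distribution functions satisfy $\Phi_-\le\mathbf 1_{(0,\infty)}\le\Phi_+$. Put $\widehat\phi_\pm(s)=\int\phi_\pm(u)e^{-su}du$. For $0<\varepsilon<1$ define
\[
S_Q(z)=\sum_{x\in X_Q}e^{\ip z{N(x)}},\qquad
S_Q^\pm(z)=\sum_{x\in X}\Phi_\pm\Bigl(\frac{Q-w(x)}\varepsilon\Bigr)e^{\ip z{N(x)}} .
\]
By positivity,
\begin{equation}\label{eq:unsmooth}
|S_Q(z)-S_Q^-(z)|\le S_Q^+(t)-S_Q^-(t).
\end{equation}

\begin{proposition}\label{prop:smooth}
Let $K$ and $\beta$ be as in Proposition \ref{prop:res}. Let $0<\eta<1/(2\beta)$ and $\varepsilon=Q^{-\eta}$. For all small $r>0$ and every $k$,
\[
S_Q^\pm(z)=\Ac(z)\,\widehat\phi_\pm(\varepsilon\sigma(z))\,e^{Q\sigma(z)}+O(Q^{-k}e^{Q\sigma(t)})
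\qquad(t\in K,\ |\tau|\le r).
\]
For a primitive cost, $S_Q^\pm(z)=O(Q^{-k}e^{Q\sigma(t)})$ when $t\in K$, $\tau\in[-\pi,\pi]^d$ and $|\tau|\ge r$.
\end{proposition}

\begin{proof}
Laplace inversion gives
\[
S_Q^\pm(z)=\frac1{2\pi i}\int_{\Re s=\sigma(t)+1/Q}\zeta(s,z)\,\widehat\phi_\pm(\varepsilon s)\,e^{sQ}\,\frac{ds}s .
\]
On this line $|\zeta(s,z)|\le\zeta(\sigma(t)+1/Q,t)\ll Q$. In vertical strips, $\widehat\phi_\pm(\varepsilon s)\ll_j(1+\varepsilon|\xi|)^{-j}$ for every $j$. So the part $|\xi|\ge\varepsilon^{-2}$ is absorbed in the error term.

By Lemma \ref{lem:spec}(1) and compactness, there is $0<\delta_0<\min_K\sigma$ with the following property. If $r$ is small and $|\tau|\le r$, then $|\sigma(z)-\sigma(t)|\le\delta_0/2$, and $\zeta$ minus its polar part is holomorphic and bounded on the rectangle
\[
|\Re s-\sigma(t)|\le\delta_0,\qquad|\xi|\le\xi_0 .
\]
In the second case of the proposition, $\zeta$ itself is holomorphic and bounded there, after decreasing $\delta_0$.

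For $|\xi|\ge\xi_0$ and $\Re s$ near $\sigma(t)$, Cauchy's estimate gives $\|\partial_s\Lc_{s,z}\|_\xi\ll1$. Also $\|g^{-s}\|_\xi\ll1$. By Proposition \ref{prop:res} and a Neumann series, $\zeta$ is holomorphic and $O(|\xi|^\beta)$ in a region $|\Re s-\sigma(t)|\le c_2|\xi|^{-\beta}$.

Move the part $|\xi|\le\xi_0$ of the contour to $\Re s=\sigma(t)-\delta_0$. Move the part $\xi_0\le|\xi|\le\varepsilon^{-2}$ to $\Re s=\sigma(t)-c_2\varepsilon^{2\beta}$. The residue, when present, is the main term. The horizontal segments at height $\pm\varepsilon^{-2}$ are negligible by the decay of $\widehat\phi_\pm$. The rest contributes $Q^{O(1)}\exp(Q\sigma(t)-c_2Q^{1-2\beta\eta})$.
\end{proof}

\subsection{Large deviations}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Take $\eta\le1$ in Proposition \ref{prop:smooth}. The required count lies between the two numbers
\[
\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}S_Q^\pm(t+i\tau)\,e^{-\ip{t+i\tau}{\mathbf n}}\,d\tau .
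\]
Since $\mathbf n=Q\nabla\sigma(t)$, each equals $e^{Q\sigma(t)-\ip t{\mathbf n}}$ times
\[
\frac1{(2\pi)^d}\int_{|\tau|\le r}\Ac(z)\,\widehat\phi_\pm(\varepsilon\sigma(z))\,
e^{Q(\sigma(z)-\sigma(t)-i\ip\tau{\nabla\sigma(t)})}\,d\tau+O(Q^{-d-1}).
\]
The exponent is $-\frac Q2\ip\tau{\nabla^2\sigma(t)\tau}+O(Q|\tau|^3)$, and the Hessian is positive definite by Lemma \ref{lem:spec}(2). So Laplace's method applies for small $r$, uniformly on $K$. The terms of relative order $Q^{-1/2}$ are odd in $\tau$ and integrate to zero. The last display therefore equals
\[
\frac{\Ac(t)\,\widehat\phi_\pm(\varepsilon\sigma(t))}{\sqrt{(2\pi Q)^d\det\nabla^2\sigma(t)}}\bigl(1+O(Q^{-1})\bigr).
\]
As $\widehat\phi_\pm(\varepsilon\sigma(t))=1+O(Q^{-\eta})$, the formula follows. We may take $\eta=1$ whenever $\beta<1/2$, which Proposition \ref{prop:res} allows in the two cases stated.

Now suppose that $\Tc=\R^d$. Then $\sigma$ is smooth on $\R^d$ with positive definite Hessian. By \cite[Theorem 26.5]{Roc}, its gradient is a diffeomorphism onto the interior of
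\[
\mathcal G=\{\alpha:\ \sup\nolimits_t(\ip t\alpha-\sigma(t))<\infty\}.
\]
By the formula just proved, every point of this interior is a limit point of $N(x)/Q$. Conversely, let $\sigma'>\sigma(t)>0$. The convergence of $\zeta(\sigma',t)$ gives $\ip t{N(x)}\le\sigma'Q+O(1)$ on $X_Q$. So every limit point $\alpha$ satisfies $\ip t\alpha\le\sigma(t)$ for all $t$, and lies in $\mathcal G$.
\end{proof}

\subsection{Central limit theorems}
We use the following smoothing inequality, which combines Corollary 3.2, Corollary 11.5 and Lemma 11.6 of \cite{BR}. Let $\Sigma$ be positive definite, let $R\ge1$, and let $\nu$ be a probability on $\R^d$ with all moments finite and characteristic function $\widehat\nu$. Then
\begin{equation}\label{eq:BR}
\sup_{U\ \mathrm{convex}}|\nu(U)-\mathcal N_\Sigma(U)|
\ll_\Sigma\frac1R+\max_{|\mathbf j|\le d+1}\int_{|\theta|\le R}\bigl|\partial^{\mathbf j}\bigl(\widehat\nu(\theta)-e^{-\ip\theta{\Sigma\theta}/2}\bigr)\bigr|\,d\theta .
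\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
The matrix $\Sigma$ is positive definite by Lemma \ref{lem:spec}(2). In particular $\Re\sigma(z)\le\sigma(t)$ for small $z$. Choose a neighbourhood $K$ of $0$ for which $\beta<1/(2d)$, and take $\eta=d$. Proposition \ref{prop:smooth} and \eqref{eq:unsmooth} give, for small $z\in\C^d$,
\begin{equation}\label{eq:weakqp}
S_Q(z)=\Ac(z)e^{Q\sigma(z)}+O(Q^{-d}e^{Q\sigma(t)}).
\end{equation}
For the centring by $w\Lambda$, put $\kappa=\ip z\Lambda$ and sum by parts:
\[
\sum_{x\in X_Q}e^{\ip z{N(x)-w(x)\Lambda}}=e^{-\kappa Q}S_Q(z)+\kappa\int_{-\infty}^Qe^{-\kappa u}S_u(z)\,du .
\]
By \eqref{eq:weakqp}, this changes the main term of $e^{-\kappa Q}S_Q(z)$ only by the factor $\sigma(z)/(\sigma(z)-\kappa)$, and leaves the order of the error unchanged.

Write $\widetilde\sigma(z)=\sigma(z)-1-\ip z\Lambda=\frac12\ip z{\Sigma z}+O(|z|^3)$. For either centring, division by $S_Q(0)$ gives
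\[
\mathbb E_Q\,e^{\sqrt Q\ip z{Z_Q}}=(1+O(|z|))\,e^{Q\widetilde\sigma(z)}+O(Q^{-d}e^{Q\widetilde\sigma(t)}).
\]
Let $\nu$ be the law of $Z_Q$. Take $z=i\theta/\sqrt Q$, where $\theta\in\C^d$ satisfies $|\Im\theta|\le1$ and $|\Re\theta|\le2r\sqrt Q$, with $r$ small. Then $Q\widetilde\sigma(t)=O(1)$. So for some $c_3>0$,
\[
\widehat\nu(\theta)-e^{-\ip\theta{\Sigma\theta}/2}\ll Q^{-1/2}e^{-c_3|\theta|^2}+Q^{-d}.
\]
By Cauchy's estimates, the same bound with a smaller $c_3$ holds for the derivatives at real $\theta$ with $|\theta|\le r\sqrt Q$. Now \eqref{eq:BR} with $R=r\sqrt Q$ gives an error $O(Q^{-1/2}+Q^{-d/2})$, as required.

For the lower bound, let $N$ be integer-valued and let $Z$ be the first coordinate of $Z_Q$. By \eqref{eq:weakqp} at $z=0$, the variable $Q-w$ converges in law to a standard exponential. So $|\mathbb E_Qe^{2\pi i\sqrt QZ}|$ either equals $1$ or tends to $|1-2\pi i\Lambda_1|^{-1}$, according to the centring.

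Take a smooth compactly supported cutoff $\chi$, equal to $1$ on a long fixed interval. By tightness, the function $\chi(u)e^{2\pi i\sqrt Qu}$ has integral of modulus $\gg1$ against the law of $Z$. Its Gaussian integral tends to $0$, and its total variation is $O(\sqrt Q)$. Integrating by parts, the two distribution functions differ by $\gg Q^{-1/2}$ at some point.
\end{proof}

\subsection{The power saving}

\begin{proof}[Proof of Theorem \ref{thm:power}]
By Proposition \ref{prop:strip}, there is $\delta_1>0$ such that, for small $z$, the function $\zeta$ is holomorphic and $O(|\xi|)$ when $|\Re s-\sigma(t)|\le\delta_1$ and $|\xi|\ge\xi_0$. We may assume $\delta_1\le\delta_0$ and $|\sigma(z)-\sigma(t)|\le\delta_1/6$.

Repeat the proof of Proposition \ref{prop:smooth} with $\varepsilon=e^{-\delta_1Q/3}$, moving the whole truncated contour to $\Re s=\sigma(t)-\delta_1$. The new vertical segment contributes $O(\varepsilon^{-2}e^{Q(\sigma(t)-\delta_1)})=O(\varepsilon e^{Q\sigma(t)})$. The other errors are smaller. With \eqref{eq:unsmooth} we obtain
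\[
S_Q(z)=\Ac(z)e^{Q\sigma(z)}(1+O(\varepsilon))+O(\varepsilon e^{Q\sigma(t)}).
\]
This proves the theorem with $\gamma=\delta_1/6$.
\end{proof}

\end{document}
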